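\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\LL{\mathcal L}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Standard homomorphisms]{Homomorphisms of weighted convolution algebras: shift semigroups and standard ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every non-zero continuous homomorphism from a weighted convolution algebra on the half-line into a radical one is standard. This settles the standard homomorphism problem of Ghahramani, Grabiner and McClure for radical weights, with no regularity assumption. We settle it for all other weights as well: $L^1(\omega)$ is the target of a non-standard homomorphism if and only if $\rho=\lim_{t\to\infty}\omega(t)^{1/t}$ is positive and $\rho^{-t}\omega(t)$ is bounded on a set containing arbitrarily long intervals. The proof studies the right-shift semigroup modulo an invariant subspace. We also construct a radical weight $\omega$ and a function, with $0$ in its support, whose right translates are not complete in $L^1(\omega)$.
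\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Weighted convolution algebras on the half-line are among the oldest examples of Banach algebras, yet basic questions about their homomorphisms and ideals have remained open. By a \emph{weight} we mean a locally bounded Borel function $\omega:\RR_+=[0,\infty)\to(0,\infty)$ with $\omega(0)=1$ and $\omega(s+t)\le\omega(s)\omega(t)$. The functions with
$$
\|f\|_\omega=\int_0^\infty|f(t)|\,\omega(t)\,dt<\infty
$$
form a Banach algebra $L^1(\omega)$ under convolution, which is an ideal in the corresponding algebra of measures $M(\omega)$. Put
$$
\rho=\lim_{t\to\infty}\omega(t)^{1/t}=\inf_{t>0}\omega(t)^{1/t}.
$$
The algebra and the weight are called \emph{radical} if $\rho=0$ and \emph{semisimple} if $\rho>0$.

\smallskip

A non-zero continuous homomorphism $\Phi:L^1(\omega_1)\to L^1(\omega)$ is \emph{standard} if $\Phi(f)*L^1(\omega)$ is dense in $L^1(\omega)$ whenever $f*L^1(\omega_1)$ is dense in $L^1(\omega_1)$. Grabiner \cite{Gr88} showed that $\Phi$ extends to the measure algebras, so that it determines a convolution semigroup $\mu_t=\Phi(\delta_t)$. Ghahramani, Grabiner and McClure \cite{GGM} proved that $\Phi$ is standard exactly when this semigroup is strongly continuous at $t=0$. The \emph{standard homomorphism problem} asks whether this is always so; see \cite{GGM, GG92, Gr09} and \cite[Section 3]{Pe}.

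\smallskip

The answer is affirmative when $\omega$ is \emph{regulated}, that is, when $\omega(t+a)/\omega(t)\to0$ as $t\to\infty$ for some $a>0$ \cite{GGM}. This condition goes back to Bade and Dales \cite{BD} and singles out a proper subclass of the radical weights. It provides the compactness needed to pass from weak$^*$ convergence to norm convergence, a mechanism studied further by Ghahramani and Grabiner \cite{GG92, GG02}. For general weights, Grabiner proved that $\Phi(f)*L^1(\omega)$ is weak$^*$ dense for $f$ as above \cite{Gr04}, and that the extension of $\Phi$ is weak$^*$ continuous \cite{Gr10}.

\smallskip

A second approach goes through closed ideals. Write $\alpha(f)=\inf\supp f$, with $\alpha(0)=\infty$. The \emph{standard ideals} are the sets $\{f:\alpha(f)\ge a\}$. Domar \cite{Do} proved that there are no other closed ideals if $\log\omega$ is concave and decreases fast enough, and then every homomorphism into $L^1(\omega)$ is standard. In the other direction, Thomas \cite{Th} found a non-standard ideal in a radical algebra of power series, and Dales and McClure \cite{DM} obtained one on the half-line. As far as we know, it has remained undecided whether, for a radical weight, every $f$ with $\alpha(f)=0$ generates a dense ideal. A positive answer would solve the homomorphism problem for radical weights.

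\smallskip

In Section \ref{sec:hom} we solve the standard homomorphism problem for every weight. The answer is affirmative for all radical weights, and we determine exactly the semisimple weights for which it is negative. A related point of view appears in the work of Gallardo-Guti\'errez and Partington \cite{GP} on the Ces\`aro operator. They replace an operator by a weighted right-shift semigroup with the same invariant subspaces, recover functions of the operator by the Phillips calculus, and cut the line so that unweighted theory applies where the weight is comparable to a constant. Here we cut at all the places where the weight falls abruptly, and the unweighted tool is Titchmarsh's convolution theorem.

\smallskip

In Section \ref{sec:ideal} we show that the question about $\alpha(f)=0$ has a negative answer, even for a continuous regulated weight. Thus the second approach cannot cover all radical weights.

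\subsection{The right-shift semigroup and its quotients}\label{sec:prelim}

Functions and measures on $\RR_+$ are extended by zero to $\RR$. We write $\|\cdot\|_1$ for the norm of $L^1(\RR)$ and $\LL\mu(z)=\int e^{-zt}\,d\mu(t)$ for the Laplace transform. Titchmarsh's theorem states that $\alpha(\mu*\nu)=\alpha(\mu)+\alpha(\nu)$ for locally finite measures on $\RR_+$. For background see \cite[Section 4.7]{Da}.

The right shifts $S_tf(s)=f(s-t)$ form a $C_0$-semigroup on $L^1(\omega)$ with $\|S_t\|\le\omega(t)$. The functions $d_n=n\chi_{[0,1/n]}$ are a bounded approximate identity, and the closed ideals are the closed shift-invariant subspaces. If $I$ is one of them, the shifts induce a $C_0$-semigroup $\{T_t\}_{t\ge0}$ on $X=L^1(\omega)/I$. Its Phillips calculus is
$$
\mu(T)x=\int_{\RR_+}T_tx\,d\mu(t)=\mu*u+I,\qquad(\mu\in M(\omega),\ x=u+I).
$$

Two normalizations will be used. First, for $\zeta\in\CC$, multiplication by $e^{-\zeta t}$ is an isometric algebra isomorphism of $L^1(\omega)$ onto $L^1(e^{t\re\zeta}\omega)$, which replaces $T_t$ by $e^{\zeta t}T_t$. In this way we can arrange that $\omega\le M$ for some constant $M$. Second, in that case put
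$$
\omega^*(t)=\sup_{s\ge t}\omega(s),\qquad \omega'(t)=\sup_{s\ge0}\frac{\omega^*(s+t)}{\omega^*(s)}.
$$
Then $\omega'$ is a non-increasing weight with $\omega/M\le\omega'\le\omega$, so it defines the same algebra.

\section{The standard homomorphism problem}\label{sec:hom}

This section is devoted to our main result.

\begin{thm}\label{main}
For a weight $\omega$, the following are equivalent.
\begin{enumerate}
\item[(a)] For some weight $\omega_1$ there is a non-zero continuous homomorphism $L^1(\omega_1)\to L^1(\omega)$ which is not standard.
\item[(b)] Some closed ideal of $L^1(\omega)$, other than $\{0\}$ and $L^1(\omega)$, has a bounded approximate identity.
\item[(c)] $\rho>0$, and for some $K$ the set $\{t\geq 0:\omega(t)\le K\rho^t\}$ contains arbitrarily long intervals.
\end{enumerate}
In particular, if $\omega$ is radical, then every non-zero continuous homomorphism $L^1(\omega_1)\to L^1(\omega)$ is standard.
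\end{thm}

The substance of the theorem is the implication (b)$\Rightarrow$(c). We deal with the others first.

\begin{proof}[Proof of {\rm(a)$\Leftrightarrow$(b)} and {\rm(c)$\Rightarrow$(b)}]
Let $\Phi$ be as in (a). Choose $f$ generating a dense ideal such that $I=\overline{\Phi(f)*L^1(\omega)}$ is proper. Then $I$ contains the range of $\Phi$, so $I\neq\{0\}$, and $(\Phi(d_n))$ is a bounded approximate identity for $I$.

Conversely, an ideal $I$ as in (b) is separable, so it has a sequential bounded approximate identity. By a theorem of Sinclair \cite{Si}, any Banach algebra $I$ with this property admits a continuous homomorphism $\Phi:L^1(\RR_+)\to I$ such that $\Phi(L^1(\RR_+))I$ is dense in $I$. As a map into $L^1(\omega)$, this $\Phi$ is non-zero. It is not standard, because $e^{-t}$ generates a dense ideal of $L^1(\RR_+)$ and its image lies in $I$.

Assume (c) and normalize so that $\rho=1$. Then $\omega\ge1$, and $I=\{f:\int f=0\}$ is a closed ideal in which the compactly supported elements are dense. Suppose that $\omega\le K$ on $[a_n,a_n+2n]$, and put $m_n=n^{-1}\chi_{[a_n,a_n+n]}$, so that $\|m_n\|_\omega\le K$. If $f\in I$ is supported in $[0,r]$ and $n\ge r$, then $m_n*f$ is bounded by $\|f\|_1/n$ and vanishes outside $[a_n,a_n+r]\cup[a_n+n,a_n+n+r]$. Hence $m_n*f\to0$ for all $f\in I$, and $(d_n-m_n*d_n)$ is a bounded approximate identity for $I$.
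\end{proof}

Until the end of Subsection \ref{sec:semisimple}, let $I$ be an ideal as in (b), with bounded approximate identity $(e_n)$, and let $\{T_t\}$ be the quotient semigroup on $X\ne\{0\}$. For some constant $C\ge1$, the measures $q_n=\delta_0-e_n$ satisfy
\begin{equation}\label{qn}
\|q_n\|_\omega\le C,\qquad q_n(T)=\mathrm{Id}_X,\qquad \|q_n*g\|_\omega\to0\quad(g\in I).
\end{equation}
The normalizations of Subsection \ref{sec:prelim} preserve this situation, and they preserve (c).

Let $\alpha_0=\inf\{\alpha(g):g\in I\}<\infty$. Since $g=\lim e_n*g$ for $g\in I$, we have $\alpha_0\ge2\alpha_0$, so $\alpha_0=0$. The closed subspaces $\{g\in I:\alpha(g)\ge1/m\}$ of $I$ are therefore proper. By Baire's theorem, $I$ contains a function $f$ with $\alpha(f)=0$.

\subsection{Radical weights}

Suppose that $\omega$ is non-increasing. For $0<h<1$ put
$$
E_h=\{y\ge h:\ \omega(y)\ge h\,\omega(y-h)\}.
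$$
These sets increase as $h$ decreases. A point outside $E_h$ lies just after the origin or just after an abrupt fall of the weight. The next lemma allows us to discard the part of $q_n$ carried by such points.

\begin{lem}\label{cut}
Let $\omega$ be non-increasing, $u\in L^1(\omega)$ and $\eps>0$. For every sufficiently small $h>0$ there is a Borel function $\theta:\RR_+\to[0,1]$, equal to $1$ outside $E_h$, such that
$$
\limsup_{n\to\infty}\|(\theta q_n)*u\|_\omega<\eps.
$$
\end{lem}

\begin{proof}
Fix $f\in I$ with $\alpha(f)=0$.

\smallskip
\emph{Step 1: points followed by a fall.} For $0<b<1$ let
$$G=\{y\geq 0:\omega(y+4b)\le b\,\omega(y)\}.$$
If $y\in G$, then
$$
\|S_yu\|_\omega\le\omega(y)\Big(\int_0^{4b}|u|\,\omega+\int_0^\infty|u|\min(b,\omega)\Big).
$$
By dominated convergence we may fix $b$ so small that
\begin{equation}\label{G}
\|S_yu\|_\omega\le\frac{\eps}{4C}\,\omega(y),\qquad(y\in G).
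\end{equation}

\smallskip
\emph{Step 2: a local inequality.} Fix a continuous $\tau:[0,4b]\to[0,1]$ with $\tau=1$ on $[0,2b]$ and $\tau(4b)=0$. We claim that there is $D>0$ such that every complex measure $\nu$ on $[0,4b]$ satisfies
\begin{equation}\label{local}
\|(\tau\nu)*u\|_\omega\le\frac{\eps b}{4C}\,\|\nu\|+D\int_0^{4b}|\nu*f|,
\end{equation}
where $\|\nu\|$ is the total variation. Otherwise there are measures $\nu_m$ with
$$
\|\nu_m\|=1,\qquad\|(\tau\nu_m)*u\|_\omega>\frac{\eps b}{4C},\qquad\int_0^{4b}|\nu_m*f|\to0,
$$
and we may assume that $\nu_m\to\nu$ weak$^*$. The maps $s\mapsto S_sf$ and $s\mapsto\tau(s)S_su$ are continuous from $[0,4b]$ to $L^1(\omega)$, so they are uniform limits of finite sums of continuous scalar functions times fixed vectors. Consequently $\nu_m*f\to\nu*f$ and $(\tau\nu_m)*u\to(\tau\nu)*u$ in norm. Thus $\nu*f=0$ a.e.\ on $[0,4b]$. By Titchmarsh's theorem $\nu$ is carried by $\{4b\}$, so $\tau\nu=0$, a contradiction.

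\smallskip
\emph{Step 3: the cut-off.} Let $0<h<b$ and $B=\RR_+\setminus(E_h\cup G)$. No two points $y,y'\in B$ satisfy $h\le y'-y\le4b$, since this would give
$$
\omega(y')<h\,\omega(y'-h)\le b\,\omega(y)<\omega(y+4b)\le\omega(y').
$$
Let $\{y_j\}$ be a maximal subset of $B$ whose points are more than $4b$ apart; it is at most countable. Every point of $B$ is at distance at most $4b$, and hence less than $h$, from some $y_j$. The intervals $J_j=[y_j-h,\,y_j-h+4b]$ are disjoint. Define $\theta_0(y)=\tau(y-y_j+h)$ for $y\in J_j$, and $\theta_0=0$ elsewhere. Then $\theta_0=1$ on $B$, so
$$
\theta=\theta_0+(1-\theta_0)\chi_G
$$
takes values in $[0,1]$ and equals $1$ on $\RR_+\setminus E_h$.

\smallskip
\emph{Step 4: the estimate.} Write $q=q_n$, and let $\nu_j$ be the measure on $[0,4b]$ obtained by translating $q|_{J_j}$. Then
\begin{equation}\label{pieces}
(\theta_0q)*S_hu=\sum_jS_{y_j}\big((\tau\nu_j)*u\big).
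\end{equation}
Since $y_j\notin G$, we have $\omega(y_j)\le\omega(t)/b$ for $0\le t\le y_j+4b$. In particular,
\begin{equation}\label{sum1}
\sum_j\omega(y_j)\|\nu_j\|\le C/b.
\end{equation}
For almost every $t\in[y_j,y_j+4b]$,
$$
(\nu_j*f)(t-y_j)=(q*S_hf)(t)-\int_{[0,y_j-h)}f(t-h-y)\,dq(y).
$$
If $0\le y<y_j-h$ and $t\ge y_j$, then $y_j\notin E_h$ gives
$$\omega(t)\le\omega(y_j)<h\,\omega(y_j-h)\le h\,\omega(y).$$
We also have $\omega(t)\le\omega(t-h)\le\omega(y)\,\omega(t-h-y)$. The intervals $[y_j,y_j+4b]$ being disjoint, Fubini's theorem yields
\begin{equation}\label{sum2}
\sum_j\omega(y_j)\int_0^{4b}|\nu_j*f|\le\frac1b\Big(\|q*f\|_\omega+C\int_0^\infty|f|\min(h,\omega)\Big).
\end{equation}
Apply \eqref{local} to each term of \eqref{pieces}, use \eqref{sum1} and \eqref{sum2}, and estimate the contribution of $(1-\theta_0)\chi_G$ by \eqref{G}. The result is
$$
\|(\theta q_n)*u\|_\omega\le\frac\eps2+C\|S_hu-u\|_\omega+\frac{CD}{b}\int_0^\infty|f|\min(h,\omega)+\frac Db\|q_n*f\|_\omega.
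$$
As $b$ and $D$ do not depend on $h$, the second and third terms tend to $0$ with $h$. The last one tends to $0$ as $n\to\infty$.
\end{proof}

\begin{prop}\label{radius}
The spectral radius of $T_1$ is positive. In particular, $\rho>0$.
\end{prop}

\begin{proof}
We may assume that $\omega$ is non-increasing. Suppose that $T_1$ is quasinilpotent. Then so is $T_h$ for each $h>0$, and hence no $T_h$ is bounded below.

Put $h_1=1/2$. Given $h_i$, choose a unit vector $x_i=u_i+I$ with $\|T_{h_i}x_i\|\le h_i/(4C)$. Then
$$
\|T_yx_i\|\le\omega(y-h_i)\,\frac{h_i}{4C}\le\frac{\omega(y)}{4C},\qquad(y\in E_{h_i}).
$$
Lemma \ref{cut}, with $u=u_i$ and $\eps=1/4$, provides $h_{i+1}<h_i$ and a function $\theta_i$ equal to $1$ outside $E_{h_{i+1}}$. For all large $n$,
\begin{align*}
1=\|q_n(T)x_i\|&\le\|(\theta_iq_n)*u_i\|_\omega+\int_{E_{h_{i+1}}}\|T_yx_i\|\,d|q_n|(y)\\
&\le\frac14+\frac14+\int_{E_{h_{i+1}}\setminus E_{h_i}}\omega\,d|q_n|.
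\end{align*}
The sets $E_{h_{i+1}}\setminus E_{h_i}$ are disjoint. Fix an integer $m>2C$ and an $n$ for which the inequality holds for $i=1,\dots,m$. Then $\|q_n\|_\omega\ge m/2>C$, contrary to \eqref{qn}. The last assertion follows from $\|T_t\|\le\omega(t)$.
\end{proof}

This proves Theorem \ref{main} for radical weights.

\subsection{Semisimple weights}\label{sec:semisimple}

By Proposition \ref{radius} we may now normalize so that $T_1$, and hence every $T_t$, has spectral radius $1$. Then $\omega(t)\ge\|T_t\|\ge1$, so that $L^1(\omega)\subset L^1(\RR)$. Monotonicity is no longer assumed.

\begin{prop}\label{zero}
The Laplace transforms of the functions in $I$ have a common zero on the imaginary axis.
\end{prop}

\begin{proof}
For $L>0$ and $t\ge0$ put
$$
\kappa_L(t)=\inf\{\omega(s):\ s\ge0,\ |s-t|<L\},
$$
and write $\|g\|_{\kappa_L}=\int|g|\kappa_L$. The functions $\kappa_L$ are upper semicontinuous, are at most $\omega$, and decrease to $1$ as $L\to\infty$. Moreover, for $s,t,y\ge0$,
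\begin{equation}\label{kappa}
\kappa_L(y+t)\le\omega(y)\kappa_L(t),\qquad\kappa_{L+r}(s)\le\kappa_L(t)\quad\text{if }|s-t|\le r.
\end{equation}

Suppose that there is no common zero. By Wiener's Tauberian theorem, the left and right translates of elements of $I$ span a dense subspace of $L^1(\RR)$. So, given $u\in L^1(\omega)$ and $\eps>0$, there are $r\ge0$ and $g\in I$ with $\|S_ru-g\|_1<\eps$. By \eqref{kappa},
$$
\|q_n*u\|_{\kappa_{L+r}}\le\|q_n*S_ru\|_{\kappa_L}\le\|q_n*g\|_\omega+C\|S_ru-g\|_{\kappa_L}.
$$
The last norm tends to $\|S_ru-g\|_1$ as $L\to\infty$. Therefore
\begin{equation}\label{wiener}
\lim_{L\to\infty}\limsup_{n\to\infty}\|q_n*u\|_{\kappa_L}=0,\qquad(u\in L^1(\omega)).
\end{equation}

Let $a=\sup_{[0,1]}\omega$ and $\eta=1/(4aC)$. We claim that for each $L$ there is a unit vector $x\in X$ with
\begin{equation}\label{orbit}
\|T_tx\|\le2a\,\kappa_L(t)+\eta\,\omega(t),\qquad(t\ge0).
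\end{equation}
Indeed, $T_1$ has an approximate eigenvalue $\lambda$ of modulus $1$, so there is a unit vector $x$ with $\|T_jx-\lambda^jx\|\le\eta$ for all integers $0\le j\le L+1$. Let $s\ge0$ and $|s-t|<L$. If $s\le t$, write $t=s+\xi+j$ with such an integer $j$ and $\xi\in[0,1)$; then $\|T_tx\|\le2a\,\omega(s)$. If $s>t$, write $t+j=s+\xi$ instead; then
$$
\|T_tx\|\le\|T_{t+j}x\|+\eta\,\omega(t)\le a\,\omega(s)+\eta\,\omega(t).
$$
Taking the infimum over $s$ proves \eqref{orbit}.

Put $L_1=1$. Given $L_i$, choose $x_i$ satisfying \eqref{orbit} with $L=L_i+1$. Let $u_i$ be one of the functions $d_m$, with $m$ so large that $\|u_i(T)x_i\|\ge3/4$. For every $n$,
$$
\frac34\le\|(q_n*u_i)(T)x_i\|\le2a\,\|q_n*u_i\|_{\kappa_{L_i+1}}+\frac14,
$$
so $\|q_n*u_i\|_{\kappa_{L_i+1}}\ge1/(4a)$. By \eqref{wiener}, choose $L_{i+1}\ge L_i+2$ such that $\|q_n*u_i\|_{\kappa_{L_{i+1}-1}}\le1/(8a)$ for all large $n$. Since $u_i$ is a probability density on $[0,1]$, for such $n$ we obtain from \eqref{kappa} that
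$$
\frac1{8a}\le\int_0^\infty|q_n*u_i|\,(\kappa_{L_i+1}-\kappa_{L_{i+1}-1})\le\int(\kappa_{L_i}-\kappa_{L_{i+1}})\,d|q_n|.
$$
Summing over $i\le m$, with $n$ large, gives $m/(8a)\le C$ for every $m$. This is impossible.
\end{proof}

\begin{proof}[Proof of {\rm(b)$\Rightarrow$(c)}]
Let $J$ be the closed ideal of $L^1(\RR)$ generated by $I$, and let $H\subset\RR$ be the set of common zeros of the Fourier transforms of its elements. Then $H\ne\RR$, and $H\neq\emptyset$ by Proposition \ref{zero}. Multiplying by a character, we may assume that $0\in H$.

The sequence $(e_n)$ is a bounded approximate identity for $J$. By a theorem of Liu, van Rooij and Wang \cite{LRW}, the zero set of a closed ideal with a bounded approximate identity belongs to the coset ring of the discrete group $\RR$. A proper closed subset of $\RR$ in that ring is contained in a finite union of arithmetic progressions \cite{Ro}. So $H$ has no accumulation point, and by the Wiener--Ditkin theorem \cite[Section 7.2]{Ru}, $J$ contains every integrable function whose Fourier transform vanishes on $H$.

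Choose $k\in L^1(\RR)$ with $\int k=1$ and $\widehat k=0$ on $H\setminus\{0\}$. Then $S_sk-k\in J$, and so $\|q_n*(S_sk-k)\|_1\to0$, for every $s$. Also $\int q_n*k=1$, because $0\in H$. Hence the probability densities $p_n=|q_n*k|/\|q_n*k\|_1$ satisfy
$$
p_n\le|q_n*k|,\qquad\|S_sp_n-p_n\|_1\to0\quad(s\geq 0).
$$
After translating $k$, there is a continuous $k_0$ with compact support in $\RR_+$ and $\|k-k_0\|_1\le1/(20C)$. Put $K_0=20C\|k_0\|_\omega$ and $\Sigma=\{t\ge0:\omega(t)\le K_0\}$. Then
$$
\int_{\RR\setminus\Sigma}p_n\le\|q_n*(k-k_0)\|_1+K_0^{-1}\|q_n*k_0\|_\omega\le\frac1{10}.
$$
For fixed $\ell>0$ it follows that
$$
\int_\RR p_n(y)\,\big|\Sigma\cap[y,y+\ell]\big|\,dy=\int_0^\ell\Big(\int_\Sigma S_sp_n\Big)ds\ge\frac{9\ell}{10}-\int_0^\ell\|S_sp_n-p_n\|_1\,ds.
$$
The last integral tends to $0$. Hence, for some $y$, the set $A=\Sigma\cap[y,y+\ell]$ has measure greater than $4\ell/5$. If $2y+\ell\le t\le2y+3\ell/2$, then $A$ and $t-A$ both lie in $[y,y+3\ell/2]$, so they meet, and $\omega(t)\le K_0^2$.

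Thus $\omega\le K_0^2$ on arbitrarily long intervals. As $\omega\ge1$, this forces $\rho=1$, and (c) holds.
\end{proof}

\subsection{Convolution semigroups and examples}

The theorem has the following formulation in terms of semigroups.

\begin{cor}\label{semigroups}
Suppose that $\omega$ does not satisfy {\rm(c)}; for instance, let $\omega$ be radical. Let $(\mu_t)_{t>0}$ be a non-zero convolution semigroup in $M(\omega)$ which is bounded for $0<t\le1$ and strongly continuous on $L^1(\omega)$ for $t>0$. Then $\mu_t*g\to g$ as $t\to0^+$ for every $g\in L^1(\omega)$.
\end{cor}

\begin{proof}
The functions $g$ with this property form a closed ideal. It contains $\mu_s*L^1(\omega)$ for all $s>0$, so it is non-zero, and $(\mu_{1/n}*d_n)$ is a bounded approximate identity for it. By Theorem \ref{main} it is the whole algebra.
\end{proof}

\begin{ex}
The weight
$$
\omega(t)=\exp\Big(-\sum_{k\ge0}2^k\lfloor 2^{-k}t\rfloor\Big)
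$$
is radical. It is not regulated, since $\omega(2^m+a)=\omega(2^m)\omega(a)$ for $0\le a<2^m$. The semisimple weights $(1+t)^c$, $c>0$, and $\exp(t^c)$, $0<c<1$, are not regulated either. All of these fail (c), so every non-zero continuous homomorphism into the corresponding algebras is standard.
\end{ex}

\begin{ex}
For $\omega\equiv1$ the failure is elementary. Let $\gamma_t(s)=s^{t-1}e^{-s}/\Gamma(t)$ and
$$
\mu_t=\sum_{k\ge0}(-1)^k\binom tk\gamma_{t+k},\qquad\text{so that}\qquad\LL\mu_t(z)=\frac{z^t}{(1+z)^{2t}}.
$$
This is a semigroup in $L^1(\RR_+)$, norm continuous for $t>0$, with $\|\mu_t\|_1\le2$ for $t\le1$ and $\int\mu_t=0$. Hence $\Phi(g)=\int_0^\infty g(t)e^{-t}\mu_t\,dt$ defines a non-zero continuous endomorphism of $L^1(\RR_+)$ whose range lies in a proper closed ideal.
\end{ex}

\section{A non-standard ideal}\label{sec:ideal}

The ideal in Proposition \ref{radius} contained a function with $\alpha(f)=0$. We now show that this alone does not force a closed ideal of a radical algebra to be the whole algebra.

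\begin{thm}\label{ideal}
There are a continuous non-increasing radical weight $\omega$, a function $f$ with $f(t)=t$ on $[0,1]$, and a function $g$, not zero almost everywhere, such that
\begin{enumerate}
\item[(i)] $\omega(t+a)/\omega(t)\to0$ as $t\to\infty$, for every $a>0$;
\item[(ii)] $f\omega$ and $g/\omega$ belong to $L^1(\RR_+)\cap L^\infty(\RR_+)$;
\item[(iii)] $\int_0^\infty g\,S_tf=0$ for every $t\ge0$.
\end{enumerate}
Consequently $\alpha(f)=0$, but for no $1\le p<\infty$ do the right translates of $f$ span a dense subspace of $L^p(\RR_+,\omega^p\,dt)$. In particular, $f*L^1(\omega)$ is not dense in $L^1(\omega)$.
\end{thm}

We shall push the spectrum of a semigroup to infinity while keeping one resolvent away from zero. The generator of the ideal is lacunary, as in \cite{Th}. The use of a decreasing sequence of norms, each imposing one new relation, is familiar from Enflo's work \cite{En}.

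Put $\Pi_\sigma=\{z:\re z>\sigma\}$, $\psi_t(z)=e^{-tz}$ and $R(z)=1/(1+z)$. Under the Laplace transform, $\psi_t$ corresponds to $S_t$ and $R$ to the resolvent of its generator at $1$. For $\sigma>0$, call a norm $P$ on $H^\infty(\Pi_\sigma)$ \emph{admissible}, with \emph{abscissa} $\sigma$ and \emph{nodes} $Z$, if
$$
P(H)=\max\Big\{\sup_{\Pi_\sigma}|H|,\ \nu(H|_Z)\Big\},
$$
where $Z\subset\Pi_\sigma$ is finite, possibly empty, and $\nu$ is a submultiplicative norm on $\CC^Z$. Such a norm is submultiplicative and lower semicontinuous under pointwise convergence, and $t\mapsto P(\psi_t)$ is continuous.

\begin{lem}\label{step}
Let $P$ be admissible with abscissa $\sigma$, and suppose that $P(R)>1/4$. Let $F\in H^\infty(\Pi_\sigma)$ and $\xi>\sigma+1$, with $F(\xi)\ne0$. For every sufficiently large integer $N$ there is an admissible norm $P'$, with abscissa $\xi-1/N$, such that $P'\le P$ on $H^\infty(\Pi_\sigma)$, $P'(R)>1/4$, and
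$$
G_N=F-F(\xi)e^{N\xi}\psi_N
$$
vanishes at the nodes of $P'$.
\end{lem}

\begin{proof}
Let $Z_N$ be the set of zeros $z\in\Pi_{\xi-1/N}$ of $G_N$ with $|z-\xi|\le N^{-1/2}$. We have
$$
G_N(\xi+\zeta/N)\to F(\xi)(1-e^{-\zeta})
$$
locally uniformly in $\zeta\in\CC$. So $Z_N$ is finite for large $N$, and its cardinality tends to infinity by Hurwitz's theorem. Define $P'$ using the nodes $Z_N$ and the quotient norm
$$
\nu_N(v)=\inf\{P(H):\ H\in H^\infty(\Pi_\sigma),\ H|_{Z_N}=v\}.
$$
Only the inequality $P'(R)>1/4$ needs proof. If it fails for infinitely many $N$, choose for these $N$ functions $H_N$ with $H_N=R$ on $Z_N$ and $P(H_N)\le1/4+1/N$. By Montel's theorem a subsequence converges locally uniformly on $\Pi_\sigma$ to some $H$, and $P(H)\le1/4$. The number of zeros of $H_N-R$ in any fixed neighbourhood of $\xi$ tends to infinity, so $H=R$ by Hurwitz's theorem. This contradicts $P(R)>1/4$.
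\end{proof}

\begin{proof}[Proof of Theorem \ref{ideal}]
\emph{Step 1: the norms.} We construct non-zero compactly supported measures $\mu_k$ without an atom at $0$, and admissible norms $P_1\ge P_2\ge\cdots$ with abscissae $\sigma_k\ge k+1$, such that $P_k(R)>1/4$, the function $F_k=\LL\mu_k$ vanishes at the nodes of $P_k$, and $|F_k|\le4^{1-k}$ on $\Pi_{\sigma_k}$.

Let $\mu_1=\chi_{[0,1]}\,dt$, and let $P_1$ be the supremum norm on $\Pi_2$, so that $P_1(R)=1/3$. Given $\mu_k$ and $P_k$, note that $F_k\not\equiv0$ and that $F_k(z)\to0$ uniformly as $\re z\to\infty$. Choose $\xi_k>\sigma_k+2$ such that $F_k(\xi_k)\ne0$ and $|F_k|\le4^{-k-1}$ on $\Pi_{\xi_k-1}$. Let $P_{k+1}$ be given by Lemma \ref{step}, with $N=N_k\ge k+2$ so large that
$$
c_k=F_k(\xi_k)e^{N_k\xi_k}\quad\text{satisfies}\quad|c_k|\ge e^{kN_k}.
$$
Put $\mu_{k+1}=\mu_k-c_k\delta_{N_k}$. Since $\sigma_{k+1}=\xi_k-1/N_k$, we have $|F_{k+1}|\le(1+e)4^{-k-1}\le4^{-k}$ on $\Pi_{\sigma_{k+1}}$. This completes the induction.

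The limit $P=\lim P_k$ is a submultiplicative seminorm on $H^\infty(\Pi_2)$, with $P(R)\ge1/4$ and $P(F_k)\le4^{1-k}$. The Borel function $\beta(t)=P(\psi_t)$ is submultiplicative and at most $1$. As $F_k\psi_t$ vanishes at the nodes of $P_k$, we have $P_k(F_k\psi_t)\le4^{1-k}e^{-(k+1)t}$. From $c_k\psi_{N_k}=F_k-F_{k+1}$ we deduce that
\begin{equation}\label{decay}
|c_k|\,P_{k+1}(\psi_{N_k+t})\le5\cdot4^{-k}e^{-(k+1)t},\qquad(t\ge0).
\end{equation}

\smallskip
\emph{Step 2: the weight.} Put $w_k(t)=6\cdot2^{-k}|c_k|^{-1}e^{-k(t-N_k)}$. By \eqref{decay} and the continuity of $t\mapsto P_{k+1}(\psi_t)$, there is $M_k\in(N_k-\frac12,N_k)$ such that
$$
\beta(t)\le2^{-k}e^{-(t-N_k)}w_k(t),\qquad(t\ge M_k).
$$
Let $v_k$ be the continuous function equal to $1$ on $[0,M_k]$ and to $w_k$ on $[N_k,\infty)$, with $\log v_k$ affine in between. Since $w_k(M_k)<1$, we have $v_k\ge w_k$ on $[M_k,\infty)$, and the slope of $\log v_k$ there is at most $-k$. Thus, with $\vartheta_k=2^{-k}e^{1/2}<1$,
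\begin{equation}\label{vk}
v_k(t+a)\le e^{-ka}v_k(t),\qquad\beta(t)\le\vartheta_ke^{-(t-M_k)}v_k(t)
\end{equation}
for $t\ge M_k$ and $a\ge0$. In particular $\beta\le v_k$ on $\RR_+$. Define
$$
\omega(t)=\inf\Big\{\prod_{i=1}^mv_{k_i}(t_i):\ m\ge1,\ k_i\ge1,\ t_i\ge0,\ \sum_{i=1}^m t_i=t\Big\}.
$$
Then $\omega$ is submultiplicative and non-increasing, $\omega(0)=1$, and $\beta\le\omega$.

A factor with $t_i\le M_{k_i}$ equals $1$, and deleting it and adding $t_i$ to another $t_j$ does not increase the product. As $M_k>k$, for $t\le\ell$, where $\ell\ge1$, it suffices to consider $m\le\ell$ and $k_i\le\ell$. Hence the infimum is attained, and $\omega$ is positive and continuous. For $t\ge N_1$ we have $\omega(t)<1$, so there is a minimizing decomposition with $t_i\ge M_{k_i}$ for all $i$. Call such a decomposition \emph{reduced}.

We have
\begin{equation}\label{summable}
e^{kN_k}\omega(N_k)\le|c_k|\,\omega(N_k)\le6\cdot2^{-k},
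\end{equation}
so $\omega$ is radical. Given $K$, there is $A$ such that $v_k(t)\ge e^{-At}$ for all $t\geq 0$ and $k<K$. For large $t$ we have $\omega(t)<e^{-At}$, so a reduced decomposition of $t$ involves some $k_i\ge K$. Adding $a$ to this $t_i$ and using \eqref{vk}, we get $\omega(t+a)\le e^{-Ka}\omega(t)$. This proves (i).

For a reduced decomposition of $t\geq N_1$, put $M=\sum_iM_{k_i}$. By \eqref{vk},
$$
\frac{\beta(t)}{\omega(t)}\le\vartheta_{k_1}\cdots\vartheta_{k_m}\,e^{-(t-M)}\chi_{[M,\infty)}(t).
$$
Summing the right-hand side over all finite multisets $\{k_1,\dots,k_m\}$ and integrating gives
\begin{equation}\label{integrable}
\int_{N_1}^\infty\frac{\beta(t)}{\omega(t)}\,dt\le\prod_{k\ge1}(1-\vartheta_k)^{-1}<\infty.
\end{equation}

\smallskip
\emph{Step 3: the functions.} For $u\in L^1(\RR_+)$ we have $P_k(\LL u)\le\int|u(t)|P_k(\psi_t)\,dt$, by the triangle inequality applied to each of the two terms defining $P_k$. Dominated convergence gives $P(\LL u)\le\int|u|\beta$. By the Hahn--Banach theorem there is a linear functional $\Lambda$ on $L^1(\RR_+)$ with
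$$
|\Lambda u|\le P(\LL u),\qquad\Lambda(e^{-t})=P(R)\ge1/4.
$$
Thus $\Lambda u=\int ug$ for a non-zero $g$ with $|g|\le\beta$ a.e. Since $\beta\le\omega$, \eqref{integrable} shows that $g/\omega\in L^1\cap L^\infty$.

By \eqref{summable}, $\mu_k$ converges in $M(\omega)$ to $\mu=\mu_1-\sum_kc_k\delta_{N_k}$. Put $f=\mu*\chi_{[0,1]}$. Then $f(t)=t$ on $[0,1]$, $f\in L^1(\omega)$ and $|f|\,\omega\le\|\mu\|_\omega$, which completes (ii). Finally, for $t\ge0$,
$$
\Big|\int_0^\infty g\,S_tf\Big|=\lim_{k\to\infty}\big|\Lambda\big(S_t(\mu_k*\chi_{[0,1]})\big)\big|\le\limsup_{k\to\infty}P(F_k)\,P(F_1\psi_t)=0.
$$
This is (iii). The last assertions follow from (ii), (iii) and H\"older's inequality.
\end{proof}

\begin{rem}
The ideal $f*L^1(\omega)$ is not even weak$^*$ dense in $M(\omega)$, regarded as the dual of the space of continuous functions which are $o(\omega)$ at infinity. Indeed, it is annihilated by $g_a(t)=\int_t^{t+a}g$. This function is continuous, is non-zero for some $a>0$, and satisfies $|g_a(t)|/\omega(t)\le\int_t^{t+a}|g|/\omega\to0$.
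\end{rem}

\begin{thebibliography}{99}

\bibitem{BD} W. G. Bade and H. G. Dales, \emph{Norms and ideals in radical convolution algebras}, J. Funct. Anal. 41 (1981), 77--109.

\bibitem{Da} H. G. Dales, \emph{Banach algebras and automatic continuity}, Oxford University Press, 2000.

\bibitem{DM} H. G. Dales and J. P. McClure, \emph{Nonstandard ideals in radical convolution algebras on a half-line}, Canad. J. Math. 39 (1987), 309--321.

\bibitem{Do} Y. Domar, \emph{Translation invariant subspaces of weighted $l^p$ and $L^p$ spaces}, Math. Scand. 49 (1981), 133--144.

\bibitem{En} P. Enflo, \emph{On the invariant subspace problem for Banach spaces}, Acta Math. 158 (1987), 213--313.

\bibitem{GP} E. A. Gallardo-Guti\'errez and J. R. Partington, \emph{Insights on the Ces\`aro operator: shift semigroups and invariant subspaces}, arXiv:2206.11882.

\bibitem{GG92} F. Ghahramani and S. Grabiner, \emph{Standard homomorphisms and convergent sequences in weighted convolution algebras}, Illinois J. Math. 36 (1992), 505--527.

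\bibitem{GG02} F. Ghahramani and S. Grabiner, \emph{Convergence factors and compactness in weighted convolution algebras}, Canad. J. Math. 54 (2002), 303--323.

\bibitem{GGM} F. Ghahramani, S. Grabiner and J. P. McClure, \emph{Standard homomorphisms and regulated weights on weighted convolution algebras}, J. Funct. Anal. 91 (1990), 278--286.

\bibitem{Gr88} S. Grabiner, \emph{Homomorphisms and semigroups in weighted convolution algebras}, Indiana Univ. Math. J. 37 (1988), 589--615.

\bibitem{Gr04} S. Grabiner, \emph{Weak$^*$ properties of weighted convolution algebras}, Proc. Amer. Math. Soc. 132 (2004), 1675--1684.

\bibitem{Gr09} S. Grabiner, \emph{Equivalent weights and standard homomorphisms for convolution algebras on $\RR^+$}, Proc. Edinb. Math. Soc. 52 (2009), 409--418.

\bibitem{Gr10} S. Grabiner, \emph{Weak$^*$ properties of weighted convolution algebras II}, Studia Math. 198 (2010), 53--67.

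\bibitem{LRW} T.-S. Liu, A. van Rooij and J.-K. Wang, \emph{Projections and approximate identities for ideals in group algebras}, Trans. Amer. Math. Soc. 175 (1973), 469--482.

\bibitem{Pe} T. V. Pedersen, \emph{A class of weighted convolution Fr\'echet algebras}, arXiv:0909.2749.

\bibitem{Ro} H. P. Rosenthal, \emph{Projections onto translation-invariant subspaces of $L^p(G)$}, Mem. Amer. Math. Soc. 63 (1966).

\bibitem{Ru} W. Rudin, \emph{Fourier analysis on groups}, Interscience, 1962.

\bibitem{Si} A. M. Sinclair, \emph{Bounded approximate identities, factorization, and a convolution algebra}, J. Funct. Anal. 29 (1978), 308--318.

\bibitem{Th} M. P. Thomas, \emph{A non-standard ideal of a radical Banach algebra of power series}, Acta Math. 152 (1984), 199--217.

\end{thebibliography}

\end{document}
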